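# Factorial coherence for star-autonomous categories

Claude

*Autonomous unpublished manuscript*

## Abstract

Equality in the free star-autonomous category is known to be decidable and PSPACE-complete. We measure the failure of coherence by the number k of negative occurrences of the unit. At most k! parallel morphisms have the same Kelly–Mac Lane graph, whatever the size n of the objects, and this bound is attained. Every equality problem reduces to one of size O(k²). It can be decided in time O(n log n) + k!·k^{O(1)}, or in space O(k log k + log² n). Conversely, O(k) negative units can simulate any computation with k² bits of input and k log k bits of memory. It follows, without any complexity hypothesis, that the term k log k in the space bound is optimal and that the worst-case length of a rewiring proof is 2^{Θ(k log k)}.

## 1. Introduction

### 1.1 Setting

We use the presentation of Hughes [Hu]. Fix a category 𝔸. A *shape* is an expression built from objects of 𝔸 (*generators*) and the unit I, using ⊗ and (–)\*.

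Given shapes S and T, call a vertex of their parse trees *negative* if it lies under an even number of duals in S, or under an odd number in T. Otherwise call it *positive*. A *linking* S → T is a function from negative leaves to positive leaves satisfying two conditions.

1. It restricts to a bijection from negative to positive generator leaves. Each edge a → b of this bijection is labelled by a morphism a → b of 𝔸.
2. Every *switching* is a tree. A switching consists of the two parse trees and the edges of the function, with one argument edge of each negative tensor deleted.

The labelled bijection in (1) is the (Kelly–Mac Lane) *graph* of the linking. A *rewiring* passes from one linking to another by changing the target of one negative I. Rewiring preserves the graph.

**Freeness theorem** [Hu, Theorem 3]. *Shapes, and linkings modulo rewiring, form the free star-autonomous category on 𝔸.*

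Throughout, n is the total number of vertices of S and T, and k is the number of negative I-leaves. In linear logic, k is the number of occurrences of ⊥ in the one-sided sequent.

The *equality problem* asks whether two given linkings S → T with the same graph denote the same morphism. Commutativity of a diagram of canonical maps reduces to this problem by Hughes's path composition and a comparison of labels in 𝔸. Units in the intermediate objects of the diagram do not contribute to k.

### 1.2 Previous results

The full coherence theorem says that the equality problem is decidable. It is due to Blute, Cockett, Seely and Trimble [BCST]; see [Hu, Theorem 4] for the presentation above. Searching the rewiring graph takes time n^{k+O(1)}, and counting linkings bounds the number of morphisms with a given graph by n^k.

Heijltjes and Houston [HH] proved that the problem is PSPACE-complete. This is the strongest general result known to me.

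More is known for restricted shapes. Došen and Petrić [DP], following Kelly and Mac Lane [KM], show that the graph determines the morphism under restrictions on the occurrences of units. Acclavio, Heijltjes and Hughes [AHH] give efficient canonical proof nets for the intuitionistic fragment.

### 1.3 New results

The following results place no restriction on shapes.

**Theorem A.** *At most k! morphisms S → T have any given graph. For every k the bound is attained. Two linkings denoting the same morphism are joined by at most k·k! rewirings.*

**Theorem B.** *Let k ≥ 2.*

1. *In time O(n log n + kn), an instance of the equality problem can be replaced by an equivalent instance of size O(k²), with the same k. The new instance has a description of O(k²) bits.*
2. *The equality problem is decidable in time O(n log n) + k!·k^{O(1)}. In the same time one can compute from a linking a permutation of k letters which, together with the graph, is a complete invariant of the morphism S → T.*
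3. *The equality problem is decidable in space O(k log k + log² n).*

Times are measured on a random access machine. Parts 2 and 3 use different algorithms.

**Theorem C.** *Fix a deterministic Turing machine M with a read-only input tape and one work tape. Suppose we are given a word w and an integer N ≥ 2 in unary, such that |w| ≤ N² and M uses at most N log₂ N work cells on w. Then one can construct, in logarithmic space, an instance of the equality problem over one generator such that:*

- *k = Θ(N) and n = O(N²);*
- *the two morphisms are equal if and only if M accepts w;*
- *if M accepts after t steps and the linkings are joined by L rewirings, then t = O((L+1)N²).*

**Corollary D.**

1. *No algorithm decides the equality problem in space o(k log k) + (log n)^{O(1)}.*
2. *For some c > 0 and infinitely many k, there are two linkings of size O(k²) that denote the same morphism but are at least 2^{ck log k} rewirings apart.*
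3. *An algorithm running in time 2^{o(k log k)} n^{O(1)} would imply that every language in DSPACE(m) is decidable in time 2^{o(m)}.*
4. *Unless coNP ⊆ NP/poly, there is no polynomial-time reduction of the equality problem to instances of O(k^{2−ε}) bits of any problem, for any ε > 0.*

Thus the count k!, the space bound and the exponent in the rewiring length are optimal unconditionally. The optimality statements for time and compression are conditional.

**Ideas used from elsewhere.** Lemma 1 is a form of Danos's contractibility criterion [Da]. The dependency relation in Section 4.3 follows Jacobé de Naurois and Mogbil [JM]. Representing numbers by tensors of ⊥ against pars of 1, as our coins and bills do, comes from [LW, HH]. The role of parity in rewiring such formulas appears in [HH].

## 2. Systems

A *system* consists of:

- a finite set V of vertices;
- a family of *rules* P ⇒ w, each with a nonempty set P ⊆ V of *premises* and a *head* w ∈ V;
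- a set B of k *jumps*, each with a *source* s(b) ∈ V.

Rules and jumps are called *links*. We require exactly |V| − 1 links. A rule is *owned* by its head, and a jump by its source. A *sink* is a vertex that owns no link.

We also fix a *target set* Ω ⊆ V containing all sinks. A *wiring* is a map j: B → Ω. A *switching* of j is a multigraph on V with one edge per link: a jump b joins s(b) to j(b), and a rule joins its head to one chosen premise.

The wiring is *correct* if all its switchings are trees. A *rewiring* passes between two correct wirings that differ at one jump. It generates an equivalence relation, whose equivalence classes we call *classes*.

### 2.1 Runs

A *run* of j starts from the partition of V into singleton blocks. It uses each link at most once, in steps of two kinds.

- Using a jump b merges the blocks of s(b) and j(b).
- A rule may *fire* when all its premises lie in one block. This merges that block with the block of its head.

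A step is *proper* if the two blocks are distinct. A run is *complete* if it ends with one block.

**Lemma 1.** *A wiring is correct if and only if it has a complete run. In that case every step of every run is proper, and every run extends to a complete one.*

*Proof.* By induction on a run, in every switching the blocks are the components of the subgraph formed by the used links. So a complete run makes every switching connected. A connected switching has |V| − 1 edges and is a tree. If j is correct, acyclicity makes all steps proper.

Suppose j is correct and some maximal run is incomplete. Then all jumps are used, and each unused rule has premises in different blocks. Contracting the blocks turns each switching into a tree τ whose edges are the unused rules.

For an unused rule ρ, let C(τ,ρ) be the component of τ − ρ not containing the head of ρ. It contains every premise of ρ, since switching ρ differently must also give a tree. Choose τ and ρ with C = C(τ,ρ) as small as possible.

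Take premises u, v of ρ in different blocks, and an edge ρ′ on the path between them. Deleting ρ′ splits C into C′ and C″, where C″ contains the head of ρ′. One of u, v lies in C″. Switch ρ to that premise, obtaining τ′. Then C(τ′,ρ′) = C′, contradicting minimality. ∎

### 2.2 Systems and linkings

**Lemma 2.** *Let two systems have the same set of jumps. Let p: Ω → Ω′ be a surjection between their target sets such that j is correct exactly when p∘j is. Then p induces a bijection on classes.*

*Proof.* The preimage of a correct wiring is a nonempty product set of correct wirings, so it lies in one class. A rewiring projects to a rewiring or an equality, and every rewiring lifts. ∎

Given S, T and the graph of a linking, form a system on the vertices of the parse trees as follows.

- A negative tensor w with arguments u, v gives the rule {u,v} ⇒ w.
- Every other parse-tree edge, from a parent w to a child u, gives {u} ⇒ w.
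- An edge of the graph from w to u gives {u} ⇒ w.
- Each negative I is the source of a jump.

The sinks are the positive leaves; take these as Ω. The correct wirings are then exactly the linkings with the given graph. Hence the classes are the morphisms with that graph.

There is also a converse.

**Lemma 3.** *Given a system with k ≥ 1 jumps and Ω = V, there are shapes S, T over one generator, and a graph, with the following properties. There are k negative units, the size is O(|V| + Σ|P|), and the morphisms with this graph correspond to the classes of the system by a projection as in Lemma 2.*

*Proof.* For a rule ρ with premise set P, let Q_ρ = (a ⊗ ⋯ ⊗ a)\*, with one occurrence of a for each u ∈ P. For v ∈ V, let F_v be a tensor product of:

- one I;
- one I\* for each jump with source v;
- one a for each rule having v as a premise;
- Q_ρ for each rule ρ with head v.

Fix v₀ ∈ V. Let T = F_{v₀}, and let S be a tensor product of the shapes (F_v)\* for v ≠ v₀. The graph joins the occurrence indexed by u in Q_ρ to the occurrence indexed by ρ in F_u. All labels are identities.

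The negative tensors are those inside the Q_ρ and the outer tensors of S. Delete them, together with the argument edge of the dual at the root of each Q_ρ. With the graph edges included, what remains is one tree for each v ∈ V. Call it the *cluster* of v. It contains a positive I and the sources of the jumps owned by v.

In a switching, a binary tree of negative tensors splits into disjoint paths, one ending at each argument. Exactly one path reaches the root, and any argument can be chosen for it. Hence Q_ρ contributes a path from the cluster of its head to the cluster of an arbitrary premise, together with pendant paths. The outer tensors of S contribute only pendant paths.

Therefore the map sending a positive leaf to its cluster satisfies the hypothesis of Lemma 2. ∎

## 3. The factorial bound

We now construct runs without fixing a wiring in advance. A *state* is reached from the singleton partition by proper steps of two kinds:

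- fire an unused rule;
- *send* an unused jump b to a set Y_b that contains a sink and lies within one block, merging that block with the block of s(b).

The state records the sets Y_b. A wiring j *fits* the state if j(b) ∈ Y_b for every used jump b. The steps then form a run of j.

A state is *closed* if no unused rule can fire. To *close* a state, fire rules in a fixed order of priority for as long as possible. Whenever a construction would take an improper step, we discard the state. By Lemma 1, this never discards a state fitted by a correct wiring.

Call a block *free* if none of its vertices owns an unused link.

**Lemma 4.** *A closed state with more than one block has a free block. Every free block contains a sink. A correct wiring fitting the state sends some unused jump into each free block.*

*Proof.* All steps were proper, so there is one more block than there are unused links. Hence some block is free.

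A free block F was formed by |F| − 1 steps. The links used in these steps are the only links owned in F. So some vertex of F owns nothing.

Let j be correct and fit the state. Extend its run to a complete one, and consider the first step merging F with another block. Its link is not owned in F. If it were a rule, all its premises would lie in F, contradicting closedness. So it is a jump with target in F. ∎

The *decision tree* of a closed state ν is defined recursively. If ν has one block, it is an *accepting leaf*. Otherwise let F be its first free block, using a fixed order on V. For each unused jump b there is a child νb, obtained by sending b to F and closing, unless that state is discarded.

At an accepting leaf all jumps have been used. The *box* of the leaf is the set of wirings that fit it:

∏_{b∈B} (Y_b ∩ Ω).

All wirings in a box are correct, by Lemma 1. Any two are joined by at most k rewirings inside the box. Each box contains a wiring whose values are all sinks.

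**Lemma 5.** *Let j and j′ be correct wirings that fit a closed state ν and differ at no more than one jump. Then they lie in a common box of the decision tree of ν.*

*Proof.* It suffices to find, at a non-accepting node fitted by both, a child fitted by both. Let F be the chosen free block.

If both wirings send some unused jump into F, take the corresponding child. This must happen. Otherwise Lemma 4 gives an unused jump sent into F by j only, and another sent into F by j′ only. The wirings would then differ at two jumps. ∎

The *main tree* is the decision tree of the closure of the initial state. Each of its accepting leaves is determined by the order in which the jumps were sent. We identify the leaf with this permutation of B.

**Proof of Theorem A.** The main tree has at most k! boxes. They cover the correct wirings by Lemma 5, and each lies in one class. So there are at most k! classes.

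By Lemma 5 again, the classes correspond to the components of the intersection graph of the boxes. A shortest path in that graph visits at most k! boxes, and at most k rewirings are needed in each. This gives the bound k·k!.

For sharpness, the case k = 0 is trivial. For k ≥ 1 take S = T = I\* ⊗ ⋯ ⊗ I\*, with k factors. Each I in S must be the target of an edge, since otherwise some switching isolates its factor. So every linking is a bijection. All k! bijections occur, as the symmetry maps. No two bijections differ at exactly one argument, so they denote k! distinct morphisms. ∎

The classes can be computed without comparing all pairs of boxes.

**Proposition 6.** *There is a graph Λ on the accepting leaves of the main tree such that two leaves are connected in Λ exactly when their boxes lie in the same class. It does not depend on Ω. It can be constructed in time k! times a polynomial in the size of the system.*

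*Proof.* Consider a node ν of the main tree, with chosen free block F, and two distinct unused jumps a, b. Send both to F and close. If the resulting state ν_{ab} is not discarded, grow its decision tree.

From each box of that tree choose the lexicographically first sink-valued wiring j₀. It is correct and fits both νa and νb. Starting from each of these two nodes, descend the main tree, always taking the first child fitted by j₀. Join the two accepting leaves reached by an edge of Λ.

This construction does not involve Ω. The boxes at the ends of an edge share j₀, so they lie in one class.

For the converse we prove the following by induction from the leaves of the main tree.

(†) *Suppose j and j′ are joined by a possibly empty sequence of rewirings through correct wirings fitting ν. Then all accepting leaves below ν fitted by j or j′ lie in one component of Λ.*

By Lemma 5, consecutive wirings in the sequence fit a common leaf below ν. So it suffices to connect two leaves below ν fitted by a single wiring j.

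If they lie below the same child, apply the induction hypothesis. Otherwise they lie below distinct children νa and νb. Then j fits ν_{ab}, so it lies in a box of the decision tree of ν_{ab}. Let j₀ be the wiring chosen from this box.

Every wiring in the box fits both νa and νb, and j is joined to j₀ inside the box. By (†) for νa and νb, our two leaves are connected to the two ends of the edge contributed by j₀. This proves (†). At the root, (†) is the required converse.

Finally, at most k!/m! nodes of the main tree have m unused jumps. Each contributes at most m(m−1)/2 auxiliary trees, each with O((m−2)!) nodes. The total number of nodes is thus O(k·k!), and each takes polynomial time to process. ∎

**Corollary 7.** *For every target set Ω, inclusion induces a bijection from the classes with the sinks as target set to the classes with target set Ω.*

*Proof.* Both sets of classes correspond to the components of Λ. ∎

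For Ω = V, this recovers Hughes's Lax Rewiring Lemma [Hu, Lemma 1].

## 4. Proof of Theorem B

### 4.1 Reduction to size O(k²)

Start with the system of Section 2.2 and the two given correct wirings.

**Step 1: contract.** Close the initial state. Form a new system whose vertices are the blocks and whose links are the unused links. Its target set consists of the blocks meeting Ω. By Lemma 4 this includes all the new sinks.

In every switching, the used links span each block by a tree. So contraction preserves and reflects correctness, and Lemma 2 applies.

Every rule of the new system has at least two premises. By Lemma 4, a correct wiring hits every sink, so there are z ≤ k sinks.

**Step 2: move targets to sinks.** For each given wiring, descend the main tree to a box containing it. Replace it by a sink-valued wiring in that box. By Corollary 7, we may now take the sinks as target set.

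**Step 3: eliminate.** Call a vertex *ordinary* if it owns exactly one link and that link is a rule. Call all other vertices *special*.

Let w be ordinary, with rule P ⇒ w. Since a correct wiring exists, w ∉ P. Delete w and its rule, and replace w by P in every other premise set containing it. All premise sets still have at least two elements, and the sinks are unchanged.

We claim that the correct wirings are unchanged too. No jump touches w, no other rule has head w, and no rule has premise set {w}. Thus, in any run of the old system, w remains a singleton until its rule fires. Another rule with premise w can fire only later, when P lies in the block of w. Deleting w from a complete old run therefore gives a complete new run.

Conversely, a complete new run gives a complete old run if we fire P ⇒ w as soon as P lies in one block. The claim follows from Lemma 1.

Repeat until only special vertices remain. Call the result the *kernel*.

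**Size.** Let own(v) be the number of links owned by v. Since Σ_v (own(v) − 1) = −1, at most z − 1 vertices own two or more links. Every other special vertex is a sink or a jump source. Hence the kernel has at most

(z − 1) + z + k ≤ 3k − 1

vertices, and at most 2k − 2 rules. The kernel and its two wirings can be described in O(k²) bits. Corollary 7 and Lemma 3 turn them into an instance of the equality problem of size O(k²).

**Time.** Maintain block labels, and relabel the smaller block at each merge. The original rules have at most two premises, so we detect newly enabled rules by inspecting those with a relabelled premise. Each vertex is relabelled O(log n) times. A whole run therefore costs O(n log n).

In Step 2, finding the free blocks and their sinks costs a further O(kn). In Step 3, the final premises of a surviving rule are the special vertices reached from its original premises by expanding ordinary vertices. One graph search per surviving rule finds them, at total cost O(kn). This proves part 1.

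### 4.2 The time bound

Apply Proposition 6 to the kernel. Assign to each wiring the lexicographically least permutation in its component of Λ.

The kernel depends only on S, T and the graph. So this permutation, with the graph, is a complete invariant of the morphism.

The total time is O(n log n + kn) + k!·k^{O(1)}. Either k ≤ log₂ n or n < 2^k, so kn ≤ n log₂ n + k·2^k. This proves part 2.

### 4.3 The space bound

We use two theorems on graphs with m vertices. Directed reachability is decidable in space O(log² m) [Sa]. Undirected connectivity is decidable in space O(log m) [Re].

Fix a correct wiring and one switching τ. Say that a rule *depends on* each link whose edge lies on a path in τ between two of its premises. Blocks are components of the used edges of τ. Hence a rule can fire exactly when all links on which it depends have been used. Dependency is acyclic, because a complete run exists.

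Now use a specified set of jumps and close. The fired rules are exactly those from which no unused jump is reachable by dependency. Given the k bits specifying the set, we can therefore compute the blocks in space O(log² n).

This implements Steps 1 and 2 in space O(k + log² n), since a descent only needs to store its set of used jumps. Step 3 is directed reachability. As usual, intermediate outputs are recomputed on demand.

A partition of the kernel takes O(k log k) bits. In that space we can test whether a permutation is an accepting leaf, and whether a given vertex belongs to a given factor of its box. So we can test whether two boxes meet, and find a box containing a given wiring.

Apply the undirected connectivity algorithm to the intersection graph of the boxes, which has at most k! vertices. This proves part 3. ∎

## 5. Encoding schedules

The proof of Theorem C passes through an intermediate problem.

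A *scheduling instance* consists of a finite set E of *events*, an acyclic precedence relation ≺ on E, and r integer inequalities on subsets D ⊆ E:

c_t + Σ_{e∈D} λ_t(e) ≥ 0  (t = 1, …, r).

A *schedule* is a linear extension of ≺ all of whose prefixes, including ∅ and E, satisfy the inequalities. A *swap* passes between two schedules by exchanging consecutive events. The *weight* of the instance is

W = 1 + Σ_t ( |c_t| + Σ_e |λ_t(e)| ).

We use the standard fact that any two linear extensions of an acyclic relation on E are joined, through linear extensions, by at most |E|² exchanges of consecutive elements.

**Proposition 8.** *Fix r. From a scheduling instance and two schedules, one can construct in logarithmic space a system with Ω = V and two correct wirings such that:*

- *the system has O(W) jumps and size O(|E|² + W);*
- *the wirings are equivalent if and only if the schedules are joined by swaps;*
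- *a sequence of L rewirings yields a sequence of at most (L+1)|E|² swaps.*

The precedence relation costs no jumps. This is what makes the bound k = O(N) in Theorem C possible.

### 5.1 Construction

Add a first event with weights c_t and a last event with weights −c_t − Σ_e λ_t(e). Then multiply all weights by 4. We may thus assume that c_t = 0, that Σ_e λ_t(e) = 0, and that every weight is divisible by 4. The two added events never take part in a swap.

If λ_t(e) > 0, the event e *issues* λ_t(e) *coins* of value 2t. If λ_t(e) < 0, then −λ_t(e) *bills* of value 2t are *due at* e. There are equally many coins and bills of each value. We call these coins *regular*, and add one *spare* coin of value 2r, with no issuer.

The vertices of the system are:

- a *hub* o, the events, and the coins;
- vertices β₀, …, β_d for each bill β of value d;
- vertices z₁, …, z_{2r}.

A coin of value d is the source of d+1 jumps, numbered 0, …, d. The rules are:

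- {β₀, …, β_d} ⇒ e, for each bill β of value d due at e;
- {o} ∪ {e′ : e ≺ e′} ∪ {coins issued by e} ⇒ e, for each event e.

Let m be the number of bills and A the number of bill vertices. There are |E| + m + A + 2r + 1 links, and one more vertex. There are A + 2r + 1 = O(W) jumps.

For a wiring j, let J be the graph on V formed by its jump edges.

### 5.2 From rewirings to swaps

Let j be correct. Take a complete run and move all its jump steps to the front. The result is still a complete run, and all its steps are proper.

The rule of an event e has o as a premise. By properness, e enters the hub's block exactly when this rule fires. Consequently no block without the hub ever contains two events, since they would enter the hub's block together.

Let K be the premise block when the rule of a bill β, due at e, fires. Then e ∉ K. Also o ∉ K, since otherwise e would enter the hub's block at this step. Nor can K contain another event: that event would either enter the hub's block at this step, or join e in a block without the hub.

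So K contains no head of a rule. It was formed by jumps alone, and is therefore a component K_β of J.

Distinct bills have distinct components, because after the first bill rule fires, the block containing its component contains an event.

The component K_β is a tree. If β has value d and the coins in K_β have values d₁, …, d_p, counting edges gives

Σ_i (d_i + 1) = |K_β| − 1 ≥ p + d.

Thus the coins in K_β have total value at least d.

Call a linear extension of ≺ *compatible* with j if, for every bill β, each regular coin in K_β is issued before β is due.

The reverse of the order in which the event rules fire is compatible with j. It extends ≺ by the form of the event rules. Moreover, K_β remains a block until it merges with the event at which β is due. So a coin in K_β cannot be in the hub's block before that event is, and its issuer's rule fires later.

**Every compatible order is a schedule.** There are m bills and m+1 coins, and each K_β contains a coin. So with at most one exception, each bill receives a single coin, of at least its own value.

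Fix a value d < 2r, and suppose m′ bills have larger value. There are m′+1 coins of larger value, and those bills receive at least m′−1 of them. Hence at most two bills of value d receive a single larger coin. If d = 2r there are no larger coins, and at most one bill receives the spare.

In either case, all but at most three bills of value d receive a regular coin of value d. In a compatible order, that coin is issued earlier. Every prefix D therefore satisfies Σ_{e∈D} λ_t(e) ≥ −3. The sum is divisible by 4, so it is nonnegative.

The orders compatible with a fixed j are the linear extensions of an acyclic relation, so they are joined by swaps. By Lemma 5, two wirings related by a rewiring have complete runs that use the links in the same order. They therefore share a compatible order.

Thus L rewirings from j to j′ yield at most (L+1)|E|² swaps from any order compatible with j to any order compatible with j′.

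### 5.3 From swaps to rewirings

We use the following sufficient condition for correctness, relative to a schedule σ.

(‡) *The vertices of each bill lie in one component of J. Each regular coin lies in the component of a bill due after the coin is issued. The spare and each z_i lie in the component of o or of a bill.*

To obtain a complete run under (‡), use all jumps, then all bill rules, and then the event rules in the reverse of σ.

A *payment* is a value-preserving bijection μ from bills to regular coins. It *respects* σ if each μ(β) is issued before β is due.

The wiring j_μ sends jump i of μ(β) to β_i. It sends the jumps of the spare to o, z₁, …, z_{2r}, in order. If μ respects σ, then j_μ is correct by (‡), and σ is compatible with it.

Every schedule is respected by the payment matching the i-th bill of each value to the i-th regular coin of that value. This follows from the prefix inequalities, since no event has both coins and bills of one value. The wirings in Proposition 8 are the wirings j_μ of these payments. Computing them requires only counting, so logarithmic space suffices.

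Two schedules related by a swap are respected by a common payment. Indeed, treat each value separately. If one of the swapped events issues coins of that value and the other has bills of that value, use the schedule in which the issuer comes second. Otherwise use either schedule.

Proposition 8 now follows from the next lemma.

**Lemma 9.** *If μ and μ′ respect the same schedule, then j_μ and j_{μ′} are equivalent.*

*Proof.* Order the bills by the schedule, breaking ties arbitrarily. Let β be the first bill on which μ and μ′ differ. Then μ′(β) = μ(β′) for a later bill β′. Both μ(β) and μ(β′) are issued before both bills are due. By induction, it suffices to exchange these two coins by rewirings.

Let their value be d. We move only jumps numbered 0, …, d, and ignore any further jumps of the spare. Say that a coin *pays* β if its jump i goes to β_i for 0 ≤ i ≤ d. Say that it is *loose* if its jump i goes to z_i for 1 ≤ i ≤ d.

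Suppose coins p and q each have d+1 distinct targets and share exactly one target x. Let y be a target of p, and let z ≠ x be a target of q. A *manoeuvre* consists of three moves:

1. move the jump of q at x to y;
2. move the jump of p at y to z;
3. move the jump of q at z to any current target of p.

After each move the two coins cover the same vertices as before, and share exactly one. So they and their targets remain connected in J.

Now suppose c pays β and c′ is loose. We exchange their roles. First move jump 0 of c′ to β₀. For i = 1, …, d, perform a manoeuvre with p = c, q = c′, y = β_i and z = z_i, ending at β₀. Then c is loose, and the targets of c′ are

(β₁, …, β_d, β₀).

Since d is even, this is an even permutation of the desired list.

Next use manoeuvres with p = c′ and q = c, involving only jumps 0 and 1 of c. One of these jumps has the shared target. The other has an *outside* target, initially z₁. A manoeuvre exchanges the outside target with any chosen target of c′, and exchanges the roles of the two jumps.

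These transpositions generate all permutations of the d+2 positions, namely the outside position and the d+1 jumps of c′. The even permutation we need takes an even number of them. At the end, c′ pays β and jump 1 of c again goes to z₁. So c is loose.

Apply this exchange three times: the spare replaces μ(β), then μ(β) replaces μ(β′), then μ(β′) replaces the spare. Finally return jump 0 of the spare to o.

Throughout, the two regular coins stay in the components of β or β′. So (‡) holds after every move, and all the intermediate wirings are correct. ∎

## 6. Proof of Theorem C

We construct a scheduling instance with O(N) events, weight O(N) and a bounded number of inequalities. The order of O(N) events stores the Θ(N log N) bits of memory. All implied constants depend only on M.

### 6.1 Describing a machine step

Normalise M so that, on accepting, it erases its work tape, returns its input head to the start, and remains stationary. Enlarge N by a constant factor as needed below. Write [N] = {1, …, N}.

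Encode a configuration as a function α: [N] → [N].

- α(1) and α(2) give the input head position in base N.
- α(3) gives the control state.
- α(4), …, α(N) give a circular work tape, starting at the head, in blocks of Θ(log N) symbols.

Choose the blocks short enough that a state and four blocks can be packed into one element of [N]. Fix decodings of all elements of [N] as states and as blocks, and keep the input head within range. One machine step then defines a total map δ on such functions.

Let α_in be the initial configuration and α_acc the accepting one. We have δ(α_acc) = α_acc.

Each of the conditions α₁ = α₀ and α₁ = δ(α₀) can be written as

∀g ∃h₁ … ∃h_c φ.  (1)

Here all variables range over [N], and φ is a fixed positive Boolean combination of atoms of the forms

α₀(y) = y′,  α₁(y) = y′,  R(y,y′).

The symbols y, y′ stand for variables, and each R is a binary relation on [N] computable in logarithmic space from w and N.

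For equality this is immediate. For a machine step, the existential variables read α₀(1), …, α₀(4), the value of α₀ at g and at its cyclic neighbours, and α₁(g). Binary relations specify constants, neighbours and increments. One binary relation per input symbol specifies the positions containing that symbol.

There are finitely many cases, according to the scanned symbols, the state, a possible carry, and whether g is a control cell or is next to the work head. In each case the new value is a constant, a head coordinate changed in a prescribed way, or a function of a state and at most four blocks. For the last, one more variable packs the arguments, and binary relations express the projections and the function.

### 6.2 Memory and control graph

There are two *banks*, numbered 0 and 1. Each has its own *items*: pointers x₁, …, x_N and markers m₀, …, m_N.

An *arrangement* of a bank is a linear order of its items with the markers in increasing order, m₀ first and m_N last. Its *content* is the function α defined by

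α(g) = h ⟺ m_{h−1} < x_g < m_h.

Write π = (π₀,π₁) for a pair of arrangements, and α₀, α₁ for their contents.

In each of the two sentences (1), replace every memory atom by these two comparisons of items, which we call *guards*. Put φ in disjunctive normal form.

Build a graph with two distinguished nodes u₀, u₁. For each sentence, add the following separate nodes and edges.

- Add nodes A(1), …, A(N+1). Join u₀ to A(1), and A(N+1) to u₁.
- For each disjunct, with p atoms, and each tuple y = (g,h₁,…,h_c), add nodes C₀(y), …, C_p(y). Join A(g) to C₀(y), and C_p(y) to A(g+1).
- If the l-th atom is a relation R, join C_{l−1}(y) to C_l(y) when it holds. If it is a guard, join them by an edge carrying that guard.

An edge is *usable* for π if it has no guard or its guard holds. By construction,

u₀ and u₁ are joined by usable edges ⟺ α₁ ∈ {α₀, δ(α₀)}.  (2)

The nodes fall into a bounded number of *modes*, such as A or C_l. The nodes of a mode are indexed by a product of boundedly many sets, each of size at most N+1. We give each of u₀ and u₁ its own mode, with one coordinate taking one value.

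The edges fall into boundedly many families, each between two modes. Each family is defined by a conjunction of binary relations between a coordinate at one end and a coordinate at the other.

Next make the graph bipartite. Give all existing modes the sign +. For each family from a mode q to a mode q′, add three copies q₁, q₂, q₃ of q′, with signs −, +, −. Move the family so that it joins q to q₁. Join equal tuples along q₁, q₂, q₃, q′.

If the family has a guard x < x′, put the guard on the edge from q₂ to q₃. *Label* its + end by x and its − end by x′. Each label depends on one coordinate only.

Statement (2) remains true. Guarded edges have merely been subdivided, and for unguarded families the added paths are always usable.

Finally, attach to each u_i a pendant node v_i, in a new one-node mode of sign −. Write ε_i for the edge (u_i,v_i). Call the resulting graph H. Both ends of an edge of H are labelled exactly when it is guarded.

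For a + mode q and a − mode q′, adjacency in H has the form

q(a) is adjacent to q′(b) ⟺ (a_i,b_l) ∈ R^{q,q′}_{i,l} for all i, l,

for suitable relations R^{q,q′}_{i,l}. For modes with no edges between them, take these relations empty.

### 6.3 The scheduling instance

For each mode q, coordinate i and value a of that coordinate, take an event e(q,i,a), with the sign of q. For a node ξ = q(a₁,…,a_p), put

E(ξ) = {e(q,i,a_i) : 1 ≤ i ≤ p}.

We write u_i and v_i also for the single events of these nodes.

For each item x, take two unsigned events x^in ≺ x^out. Impose the following further precedences.

- x^out ≺ y^in whenever x precedes y in every arrangement of their bank.
- e(q′,l,b) ≺ e(q,i,a) whenever q has sign +, q′ has sign −, and (a,b) ∉ R^{q,q′}_{i,l}.
- x^out ≺ e whenever e is a + event whose coordinate value determines the label x.
- e ≺ x^in whenever e is a − event whose coordinate value determines the label x.

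The relation is acyclic: list the − events first, then the item events in arrangement order, then the + events.

An item x is *active* in a prefix D if x^in ∈ D and x^out ∉ D. Let act_i(D) count the active items of bank i. Impose two conditions on prefixes, where brackets denote indicators.

**(I)** D contains E(ξ) for some + node ξ, or is disjoint from E(η) for some − node η.

**(II)** For i = 0, 1, both act_i(D) ≤ 1 + [u_i ∈ D] and act_i(D) ≤ 1 + [v_i ∉ D].

Condition (II) consists of four linear inequalities, since act_i(D) = Σ_x ([x^in ∈ D] − [x^out ∈ D]).

Condition (I) is a disjunction over modes of conjunctions over coordinates. By distributivity, it is equivalent to requiring, for each choice of one coordinate i(q) in every mode q,

Σ_{q of sign +} Σ_a [e(q,i(q),a) ∈ D] + Σ_{q of sign −} Σ_a [e(q,i(q),a) ∉ D] ≥ 1.

So there are boundedly many inequalities, and both |E| and W are O(N).

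For a schedule σ, the order of the events x^in defines a pair of arrangements π(σ).

Conversely, for each π and i ∈ {0,1}, let σ(π,i) be the following order:

(the − events other than v_i), u_i, π₀, π₁, v_i, (the + events other than u_i).

Here and below, an item x in such a list stands for x^in x^out, and events within a group are listed in a fixed order. This is a schedule: it respects all precedences, has u_i before v_i, and never has two active items.

Fix one arrangement for each content, ordering pointers in the same gap by index. Let σ_in be σ(π,0) with both contents α_in. Let σ_acc be σ(π,0) with both contents α_acc.

### 6.4 Witnesses

A *witness* of a linear extension is a pair (ξ,η), with ξ a + node and η a − node, such that all of E(ξ) precedes all of E(η).

**Lemma 10.**

1. *A linear extension satisfies (I) on all prefixes exactly when it has a witness.*
2. *The witnesses of a schedule σ are edges of H usable for π(σ). They lie in one component of the usable subgraph.*
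3. *Two schedules related by a swap share a witness.*
4. *If a swap changes the arrangement of bank i, then ε_i is a witness of both schedules.*

*Proof.* (1) A witness clearly gives (I). Conversely, take the shortest prefix containing E(ξ) for some + node ξ. Its last event has sign +. By (I), the preceding prefix is disjoint from some E(η). Then (ξ,η) is a witness.

(2) The precedences between signed events force a witness to be an edge. If its ends have labels x and y, then x^out precedes y^in, so its guard holds.

Suppose (ξ,η) and (ξ′,η′) are witnesses, with E(ξ) completed no later than E(ξ′). Then (ξ,η′) is also a witness, and it joins the two edges.

(3) Suppose the swap changes ef to fe. It preserves all witnesses unless e has sign + and f has sign −. In that case the reverse swap preserves all witnesses.

(4) Such a swap exchanges x^in and y^in for two items of bank i. The common prefix ending just after them has two active items in that bank. By (II), it contains u_i and omits v_i. ∎

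### 6.5 Swaps imply acceptance

Let d(α) be the least t with δ^t(α) = α_acc, or ∞ if there is none. If α₁ ∈ {α₀, δ(α₀)}, then d(α₀) and d(α₁) are both infinite or differ by at most one.

For a schedule σ, consider the usable component containing its witnesses. Define

d(σ) = min { d(α_{1−i}) : ε_i lies in this component },

with min ∅ = ∞. Here α₀ and α₁ are the contents of π(σ).

By Lemma 10(3), a swap that preserves both arrangements preserves d(σ).

Suppose a swap changes bank i. Then ε_i is a witness on both sides, and the value d₀ = d(α_{1−i}) is unchanged. By (2), on either side d(σ) is d₀ or d₀ − 1 if d₀ is finite, and is ∞ otherwise.

So a swap preserves finiteness of d(σ), and changes a finite value by at most one. We have d(σ_acc) = 0 and d(σ_in) = d(α_in). Therefore, if σ_in and σ_acc are joined by s swaps, M accepts w within s steps.

### 6.6 Acceptance implies swaps

Fix π. Let X consist of one usable edge, or of two usable edges with a common end. Let 𝓛(π,X) be the set of linear extensions in which:

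- the items of each bank occur as disjoint intervals [x^in, x^out], in the order given by π;
- every edge of X is a witness.

Every member of 𝓛(π,X) is a schedule. The set is defined by precedence conditions alone, so any two members are joined by swaps.

It is also nonempty. Let U⁺ and U⁻ be the sets of events of the + ends and the − ends of X. Every + end is joined to every − end by a usable edge. So we can cut each π_i into consecutive parts π_i′ and π_i″, with all labels of + ends in the first parts and all labels of − ends in the second. The following order respects all precedences and belongs to 𝓛(π,X):

(other − events), π₀′, π₁′, U⁺, U⁻, π₀″, π₁″, (other + events).

Following a usable path from ε₀ to ε₁, two edges at a time, and applying (2), we obtain the first of two facts.

**(a)** If α₁ ∈ {α₀, δ(α₀)}, then σ(π,0) and σ(π,1) are joined by swaps.

In σ(π,i), condition (II) allows two active items of bank i throughout the item region. Neighbouring items x, y can thus be exchanged by four swaps, provided the result is an arrangement. Any two arrangements are joined by such exchanges. This gives the second fact.

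**(b)** If π and π′ differ only in bank i, then σ(π,i) and σ(π′,i) are joined by swaps.

Start at σ(π,0) with contents (α,α). Use (a) to pass to σ(π,1), and (b) to change bank 1 to δ(α). Use (a) to return to index 0, and (b) to change bank 0 to δ(α). This simulates one machine step.

If M accepts w, repeating this joins σ_in to σ_acc.

### 6.7 Conclusion

Apply Proposition 8 to this instance and the schedules σ_in, σ_acc. Then apply Lemma 3.

The resulting shapes have size O(N²) and O(N) negative units. They have at least N negative units, since each event x^out issues coins.

By Sections 6.5 and 6.6, the two morphisms are equal exactly when M accepts w. A sequence of L rewirings projects to the system and yields O((L+1)N²) swaps. By Section 6.5, this bounds the running time of M.

Every part of the construction enumerates tuples of bounded length, evaluates the given relations, or counts objects. It therefore runs in logarithmic space. This proves Theorem C. ∎

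## 7. Proof of Corollary D

For a machine using O(m) space on inputs of length m, we can take N = Θ(m/log m) in Theorem C. Then k log k = Θ(m) and n = O(m²).

1. By the space hierarchy theorem [SHL], some language is decidable in space O(m) but not in space o(m). The proposed algorithm, composed with our logarithmic-space reduction, would decide it in space o(m).

2. Use a machine that counts to 2^m before accepting. Theorem C gives L + 1 = Ω(2^m/m²), so L = 2^{Ω(k log k)}.

3. Compose the proposed algorithm with the reduction.

4. Vertex Cover on N-vertex graphs has inputs of O(N²) bits and is decidable in space O(N). Theorem C reduces it to the equality problem with k = O(N). The proposed reduction would compress it to O(N^{2−ε}) bits. Dell and van Melkebeek [DM] proved that such a compression implies coNP ⊆ NP/poly. ∎
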